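\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\tn}{\widetilde n}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Sharp range of validity of the form factor theory of $1/f$ noise in quantum chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $1/f$ and $1/f^2$ noises of quantum spectra are usually explained by expressing the power spectrum of the ordered levels through the spectral form factor. We determine when this is correct for arbitrary ensembles of $N$ levels. Up to logarithms, a linear form factor and one moment bound imply $1/f$ noise at every harmonic $k\ll N^{2/3}$, and at almost every harmonic $k\ll N$. Random matrix correlations up to order $2m$ extend the first range to $N^{2m/(2m+1)}$. For Poisson correlations the threshold is $N^{1/2}$, however many orders are known. All these exponents are optimal: beyond them we construct ensembles that have exactly the prescribed correlation functions and violate the noise law.
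\end{abstract}

\maketitle

Level statistics distinguish regular from chaotic dynamics. Generic integrable systems are expected to have Poisson fluctuations \cite{BT}, and chaotic systems those of random matrix theory (RMT) \cite{BGS}. Rela\~no {\it et al.} treated the displacement $\delta_q$ of the $q$-th level as a signal in the index $q$, and found $1/f^2$ noise in the first case and $1/f$ noise in the second \cite{Relano}. Faleiro {\it et al.} explained both laws by writing the power spectrum of $\delta_q$ in terms of the spectral form factor \cite{Faleiro}. Their formula is proposed for all chaotic and integrable systems, but it rests on a random phase assumption and on a heuristic passage from energies to indices.

Later work has solved particular ensembles. Riser, Osipov and Kanzieper obtained the power spectrum of the unitary class in terms of a Painlev\'e transcendent \cite{ROK,RK23}. They showed that it has the $1/f$ law as its leading term, but depends on correlations of all orders. Forrester and Witte treated the other circular ensembles \cite{FW}, and the related ``$1/6$'' formula has been proven for the unitary class \cite{TRK}. For random diagonal matrices, Riser and Kanzieper found that the form factor approximation breaks down at frequencies of order $N^{-1/2}$ when only part of the spectrum is sampled \cite{RK21}. All these calculations use the joint law of all the levels. Semiclassical and arithmetic methods give much less, usually the form factor and a few other low order correlations. To our knowledge, it has remained open what such information implies about $\delta_q$.

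In this Letter we answer that question. We first prove the form factor formula with an explicit error bound, valid for every ensemble and every $N$. We then find the harmonic up to which any given number of correlation functions forces the $1/f$ or the $1/f^2$ law, and we construct counterexamples beyond it. Finally we prove $1/f$ noise for a family of arithmetic spectra.

{\em Notation.--} As in Refs.~\cite{RK23,FW}, we consider $N$ unfolded levels on a ring, $\epsilon_q\le\epsilon_{q+1}$ and $\epsilon_{q+N}=\epsilon_q+N$. This is the setting of quantum maps. A stretch of $N$ spacings of a Hamiltonian spectrum also closes into a ring once its mean spacing is scaled to one. An ensemble is any probability distribution of such spectra. Its average is $\avg{\cdot}$, and $\|X\|=\avg{|X|^2}^{1/2}$.

Let $s_q=\epsilon_{q+1}-\epsilon_q$ and $\delta_q=\epsilon_q-\epsilon_0-q$. For a harmonic $1\le k\le N/2$ put $\tau=k/N$ and $\omega=e^{-2\pi i\tau}$. The power spectrum, the traces and the form factor are
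\begin{equation}
P_k^\delta=\frac1N\Big|\sum_{q=0}^{N-1}\delta_q\omega^q\Big|^2,\qquad
t_j=\sum_{q=0}^{N-1}e^{-2\pi ij\epsilon_q/N},\qquad
K_k=\frac{\|t_k\|^2}{N}.
\end{equation}
We write $S_k=4\sin^2(\pi\tau)\avg{P^\delta_k}$. The form factor formula is
\begin{equation}
S_k\simeq K_k .
\label{ffa}
\end{equation}
It gives the expression of Ref.~\cite{Faleiro} for $\avg{P_k^\delta}$, apart from terms that stay bounded as $\tau\to0$.

The staircase is $\cN(x)=q$ for $\epsilon_q\le x<\epsilon_{q+1}$. Its fluctuating part $\tn(x)$ is $\cN(x)-x$ minus its mean over the ring. With the sawtooth $\psi(x)=\frac12-\{x/N\}$,
\begin{equation}
\tn(x)=\sum_{q=0}^{N-1}\psi(x-\epsilon_q)=\sum_{j\ne0}\frac{t_j}{2\pi ij}\,e^{2\pi ijx/N}.
\label{saw}
\end{equation}
We measure spectral rigidity by $\mu_p=\avg{N^{-1}\int_0^N|\tn|^p\,dx}$.

Two ensembles {\em agree to order $n$} if they give the same average to $\sum_{q_1,\dots,q_n}f(\epsilon_{q_1},\dots,\epsilon_{q_n})$ for every bounded function $f$ of $n$ points of the ring. This means that their correlation functions of orders up to $n$ coincide. The letters $C$ and $c$ denote positive constants. They may depend on the parameters $\beta,m,B$ below, but never on $N$ or $k$.

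{\em Spectral fluctuations.--} The passage from energies to indices can be made exactly. Since $s_q=1+\delta_{q+1}-\delta_q$,
\begin{equation}
W=\int_0^N\omega^{\cN(x)}dx=\sum_{q=0}^{N-1}s_q\omega^q=(\omega^{-1}-1)\sum_{q=0}^{N-1}\delta_q\omega^q .
\end{equation}
Up to a phase, $W$ equals
\begin{equation}
Z_k=\int_0^Ne^{-2\pi i\tau x}\,e^{-2\pi i\tau\tn(x)}\,dx,
\qquad\text{so that}\qquad S_k=\frac{\|Z_k\|^2}{N}.
\label{Z}
\end{equation}
This is a single-spectrum form of the relation between the power spectrum and counting statistics used in Refs.~\cite{RK23,FW}. Expanding the second exponential to order $m\ge1$ gives
\begin{equation}
T_k^{(m)}=\sum_{r=1}^m\frac{(-2\pi i\tau)^r}{r!}\int_0^N\tn(x)^re^{-2\pi i\tau x}dx .
\end{equation}
By Eq.~(\ref{saw}), $T_k^{(1)}=-t_k$, and $\|T_k^{(m)}\|$ is fixed by the correlation functions up to order $2m$.

{\bf Result 1.} {\em For every spectrum and every $1\le M\le N/2$,}
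\begin{equation}
\sum_{k=1}^M\big|Z_k-T_k^{(m)}\big|^2\le
N\left[\frac{(2\pi M/N)^{m+1}}{(m+1)!}\right]^2\int_0^N\tn^{2m+2}dx .
\label{det}
\end{equation}
{\em In particular, every ensemble satisfies}
\begin{equation}
\sum_{k=1}^M\Big(\sqrt{S_k}-\sqrt{K_k}\Big)^2\le\frac{4\pi^4M^4}{N^3}\,\mu_4 .
\label{main}
\end{equation}

To prove this, let $F_k(y)=\int_0^N\tn^{m+1}e^{-2\pi iy\tn}e^{-2\pi ikx/N}dx$. Taylor's formula with integral remainder gives, for $k\le M$,
\[
\big|Z_k-T_k^{(m)}\big|\le\frac{(2\pi)^{m+1}}{m!}\int_0^{M/N}(M/N-y)^m|F_k(y)|\,dy .
\]
For fixed $y$ the $F_k(y)$ are Fourier coefficients of one function. Bessel's inequality therefore gives $\sum_k|F_k(y)|^2\le N\int\tn^{2m+2}dx$, and Minkowski's inequality in $k$ yields Eq.~(\ref{det}). Averaging the case $m=1$ and using $|\,\|Z_k\|-\|t_k\|\,|\le\|Z_k+t_k\|$ proves Eq.~(\ref{main}).

{\em Ensembles with equal correlations.--} To show that our ranges cannot be extended, we need to change $S_k$ while keeping the correlation functions fixed. Point processes that imitate the second order statistics of the Poisson process \cite{BS}, or the band-limited correlations of RMT \cite{LR}, are known. Here we need exact agreement to any given order. We obtain it from a version of the familiar parity construction of variables with limited independence.

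Suppose that an ensemble, possibly enlarged by auxiliary random variables, has data $\cG$ with the following properties. The data determine a family of disjoint arcs $\alpha$, called active cells. They also determine all the levels outside these cells and the values of $\cN$ at the ends of each cell. Given $\cG$, the levels in each active cell fall into $m+1$ blocks, and all the blocks of all the cells are independent.

For each cell choose a product $\gamma_\alpha$ of $m+1$ factors of modulus at most one. Each factor depends on a different block of the cell and has conditional mean zero. Put
\begin{equation}
W_\alpha=\int_\alpha\omega^{\cN(x)}dx,\qquad a_\alpha=\big|\avg{\gamma_\alpha W_\alpha\,|\,\cG}\big| .
\end{equation}

{\bf Lemma.} {\em There is an ensemble that agrees with the given one to order $2m+1$ and has}
\begin{equation}
S_k\ge\frac1{4N}\Big\langle\sum_\alpha a_\alpha\Big\rangle^2 .
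\label{tilt}
\end{equation}

Indeed, multiply each $\gamma_\alpha$ by a phase so that $\avg{\gamma_\alpha W_\alpha|\cG}=a_\alpha$. Keep the law of $\cG$, draw an independent uniform angle $\phi$, and weight the conditional law of the blocks by
\begin{equation}
\prod_\alpha\big[1+{\rm Re}(e^{i\phi}\gamma_\alpha)\big].
\label{weight}
\end{equation}
This weight is nonnegative and has conditional mean one. Expand the product. Terms containing exactly one cell vanish on averaging over $\phi$. Terms containing two or more cells have centered factors from at least $2m+2$ blocks. A function of $2m+1$ levels misses one of those blocks, so it is orthogonal to such a term. The two ensembles thus agree to order $2m+1$.

In the new ensemble the cells are still independent given $\cG$ and $\phi$, and $W-\sum_\alpha W_\alpha$ is fixed by $\cG$. The new average of $e^{-i\phi}W$ is therefore $\frac12\avg{\sum_\alpha a_\alpha}$. Its square is a lower bound for $\|W\|^2=NS_k$, which proves the Lemma.

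{\em Quantum chaos.--} Our reference is the circular ensemble C$\beta$E, with density proportional to $\prod_{p<q}|\sin(\pi(\epsilon_q-\epsilon_p)/N)|^\beta$. We fix $\beta>0$ and $m\ge1$, and take $N$ large. The deviation from the $1/f$ law $\avg{P_k^\delta}=N/(2\beta\pi^2k)$ is measured by
\begin{equation}
\Delta_k=\big(2\beta\pi^2\tau\avg{P_k^\delta}\big)^{1/2}-1 .
\end{equation}
We call an ensemble {\em rigid} if $\mu_{2m+2}\le B\log^{m+1}N$ for a fixed constant $B$.

{\bf Result 2.} {\em (a) Let a rigid ensemble agree with the C$\beta$E to order $2m$. For $1\le M\le N/\log^6N$ and $M/2\le k\le M$,}
\begin{equation}
\Delta_k=O(\tau\log^5N)+e_k,\qquad
\sum_{M/2\le k\le M}e_k^2\le C\,\frac{M^{2m+1}}{N^{2m}}\log^{m+1}N .
\label{upper}
\end{equation}
{\em (b) For every nonempty set $\mathcal K$ of harmonics there is a rigid ensemble, with $B$ depending only on $\beta$ and $m$, that agrees with the C$\beta$E to order $2m+1$ and has}
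\begin{equation}
\avg{P_k^\delta}\ge c\,\frac{N\tau^{2m}}{|\mathcal K|}\qquad\text{\em for all }k\in\mathcal K .
\label{lower}
\end{equation}

We use two known properties of the C$\beta$E. The first is Theorem 1(a) of Ref.~\cite{JM}, which gives
\begin{equation}
K_k=\frac{2\tau}{\beta}\,[1+O(\tau)],\qquad k\le N/2 .
\label{ramp}
\end{equation}
The second is the exact generating function of the argument of the characteristic polynomial \cite{KS,CMN}. For real $y$,
\begin{equation}
\avg{e^{2\pi y\tn(x)}}=\prod_{j=0}^{N-1}\frac{\Gamma(1+\beta j/2)^2}{|\Gamma(1+\beta j/2+iy)|^2}
=\prod_{j=0}^{N-1}\prod_{l\ge1}\Big[1+\frac{y^2}{(l+\beta j/2)^2}\Big]\le e^{Cy^2\log N}.
\label{mgf}
\end{equation}
In particular, the C$\beta$E is rigid.

For part (a) we first show that the C$\beta$E itself satisfies
\begin{equation}
\Delta_k=O(\tau\log^5N),\qquad k\le N/\log^6N .
\label{cbe}
\end{equation}
The expansions in Refs.~\cite{ROK,RK23,FW} take $N\to\infty$ at fixed $\tau$, whereas we need uniformity in $k$. We use the convexity of the energy of the ordered levels, a standard tool for log-gases \cite{EY,Johnston}.

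Give the label $0$ to a uniformly chosen level, and let $u_q$ be $\delta_q$ minus its mean over $q$. The law of $u$ is invariant under cyclic shifts. It has a density $e^{-H}$ on a convex part of the hyperplane $\sum u_q=0$, with Hessian
\[
\xi\cdot H''\xi=\frac{\beta\pi^2}{N^2}\sum_{p<q}\frac{(\xi_p-\xi_q)^2}{\sin^2(\pi(\epsilon_q-\epsilon_p)/N)} .
\]
Let $U=\max|u_q|$, so that $U\le N$. Since $u_q+\tn(\epsilon_q)$ does not depend on $q$, we have $U\le2\max|\tn|$. Since $x+\tn(x)$ is nondecreasing, $\max|\tn|$ exceeds its maximum over the integers by at most one. Equation (\ref{mgf}) then shows that $U\le\log^2N$, except with probability at most $N^{-6}$.

Each sine in the Hessian is at most $(1+\pi U)\sin(\pi(q-p)/N)$. Hence $H''\ge(1+\pi U)^{-2}H_0$, where $H_0$ is the Hessian at $u=0$. This matrix is circulant, with eigenvalues $2\pi^2\beta\,l(N-l)/N^2\ge\pi^2\beta|l|/N$. Here $l$ is taken modulo $N$, and $|l|$ is its distance from $0$. The Brascamp--Lieb inequality, ${\rm Var}\,F\le\avg{\nabla F^\dagger(H'')^{-1}\nabla F}$ \cite{BL}, now gives
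\begin{equation}
{\rm Var}\,F\le\frac1{\pi^2\beta}\Big\langle(1+\pi U)^2\sum_{l\ne0}\frac1{|l|}\Big|\sum_q\frac{\partial F}{\partial u_q}e^{-2\pi ilq/N}\Big|^2\Big\rangle .
\label{bl}
\end{equation}

Apply this to $f_j=N^{-1}\sum_qe^{-2\pi i\tau u_q}e^{-2\pi ijq/N}$, for which the inner sum is $-2\pi i\tau f_{j+l}$. We have $\sum_j|f_j|^2=1$, and $\avg{f_j}=0$ for $j\ne0$ by cyclic invariance. With $v_j=\|f_j\|^2$ and $\kappa=C\tau^2\log^4N\ge N^{-2}$ we obtain
\begin{equation}
v_j\le\kappa\Big(N^{-4}+\sum_{l\ne0}\frac{v_{j+l}}{|l|}\Big),\qquad j\ne0 .
\label{self}
\end{equation}
Let $v_*=\max_{j\ne0}|j|v_j$. Using $v_0\le1$ and $\sum_{l\ne0,-j}(|l||j+l|)^{-1}\le C|j|^{-1}\log N$, we find $v_*\le\kappa(2+Cv_*\log N)$. In our range $\kappa\log N\to0$, so $v_*\le4\kappa$.

Next apply Eq.~(\ref{bl}) to $F=f_k+2\pi i\tau N^{-1}\sum_qu_q\omega^q$, which also has mean zero. Up to a constant we get the right side of Eq.~(\ref{self}) at $j=k$, with $v_0$ replaced by $\|f_0-1\|^2\le4\pi^2\tau^2\avg{U^2}\le C\kappa$. Thus $\|F\|^2\le C\kappa^2k^{-1}\log N$. Since $N|f_k|=|t_k|$,
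\[
\Big|2\pi\tau\big(N\avg{P_k^\delta}\big)^{1/2}-\|t_k\|\Big|\le N\|F\|\le C\sqrt k\,\tau\log^5N .
\]
Together with Eq.~(\ref{ramp}), this proves Eq.~(\ref{cbe}).

Now take the ensemble of part (a). It has the same $\|T_k^{(m)}\|$ as the C$\beta$E. Applying Eq.~(\ref{det}) to both ensembles gives
\[
\sum_{k\le M}\Big(\sqrt{S_k}-\sqrt{S_k^{{\rm C}\beta{\rm E}}}\Big)^2\le CN(M/N)^{2m+2}\log^{m+1}N .
\]
The two values of $\Delta_k$ differ by at most $C\tau^{-1/2}$ times the difference of these square roots. This proves Eq.~(\ref{upper}).

For part (b) we must find independent blocks inside the strongly correlated C$\beta$E. We do this in three steps and then apply the Lemma.

(i) {\em Cells with a bounded field.} With the same labeling, the levels $0,m+2,2(m+2),\dots$ delimit $n=\lfloor N/(m+2)\rfloor$ cells, each with $m+1$ interior levels. Call every level that is not interior to a cell a wall. Besides the left ends of the cells, there are at most $m+1$ walls.

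The length of a cell is a linear function of $u$. It therefore has a log-concave law, with mean $m+2$. Such a variable exceeds its mean with probability at least $1/e$ \cite{LV}. By Markov's inequality, the length lies in $[m+2,6(m+2)]$ with probability at least $1/e-1/6>1/5$.

Put $g(x)=(\pi/N)\cot(\pi x/N)$ and $G(x)=\sum_wg(x-w)$, summed over the walls. For any $n'$ walls and uniform $x$, the value $G(x)$ has the centered Cauchy law of width $\pi n'/N$. This is the circular form of Boole's identity \cite{AW}. Hence the set where $|G|>G_0$ has length at most $2N/G_0$. We take $G_0=160(m+2)$.

Call a cell $(w,w')$ good if its length lies in the interval above and $|G|\le G_0$ on $I=[w+\frac14,w'-\frac14]$. The function $G$ decreases between consecutive walls. If the second condition fails, then $|G|>G_0$ on a whole interval of length $\frac14$ in the cell. This happens in at most $8N/G_0\le n/10$ cells. The mean number of good cells is thus at least $n/10$. Note that goodness depends only on the walls.

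In a good cell let $V(x)=\beta\sum_y\log|\sin(\pi(x-y)/N)|$, summed over all levels not interior to that cell. For $x\in I$, the function $y\mapsto g(x-y)$ is monotone on the complementary arc and bounded by $4$. Moving the interior levels of every other cell to the left end of their cell therefore changes $V'(x)$ by at most $8\beta(m+1)$. It follows that
\begin{equation}
|V'(x)|\le\beta(m+2)|G(x)|+C\le C\qquad(x\in I),
\label{field}
\end{equation}
for {\em all} positions of the interior levels of the other cells.

(ii) {\em Signs.} In each cell write the interior levels as $z+\sigma_ir_i$. Here $z$ is the midpoint, $r_0<\dots<r_m$, and $\sigma_i=\pm1$. Given all other levels, the interior levels of a good cell have density proportional to
\[
\prod_ie^{V(x_i)}\prod_{i<j}|N\sin(\pi(x_i-x_j)/N)|^\beta .
\]
The function $V$ is concave in the cell. By Eq.~(\ref{field}), $V\le V(z)+C$ on the whole cell and $V\ge V(z)-C$ on $I$. Consequently the event
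\begin{equation}
\big|r_i-\tfrac{i+1}2\big|\le\tfrac18,\qquad i=0,\dots,m,
\label{radii}
\end{equation}
has conditional probability at least $c$. On this event all the points $z\pm r_i$ lie in $I$ and are at least $\frac14$ apart.

Now condition on the walls and on the radii in all cells. The interaction is pairwise, so the signs of the whole ring follow an Ising law, proportional to $\exp(\sum_ih_i\sigma_i+\sum_{i<j}J_{ij}\sigma_i\sigma_j)$. Take a sign $\sigma_i$ in a good cell that satisfies Eq.~(\ref{radii}). By Eq.~(\ref{field}) and the separation of the points, reversing it changes the exponent by at most $C$, whatever the other signs are. The size of that change is $2|h_i+\sum_jJ_{ij}\sigma_j|$. Maximizing over the other signs gives
\begin{equation}
|h_i|+\sum_j|J_{ij}|\le C .
\label{ising}
\end{equation}

(iii) {\em Decoupling.} We use the Edwards--Sokal representation \cite{ES}. Each term $X$ of the Ising exponent satisfies
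\[
e^X=e^{-|X|}\big[1+(e^{2|X|}-1)\mathbf 1_{X>0}\big],
\]
where $|X|$ does not depend on the signs. Given the signs, mark each positive term independently with probability $1-e^{-2|X|}$. In the joint law of signs and marks, an unmarked term contributes a factor that does not depend on the signs.

Call a cell active if it is good, satisfies Eq.~(\ref{radii}), and none of its signs occurs in a marked term. By Eq.~(\ref{ising}) the last condition has conditional probability at least $c$. The mean number of active cells is therefore at least $cN$. Let $\cG$ consist of the walls, the radii, the marks, and the signs outside the active cells. Given $\cG$, the remaining signs are independent and unbiased.

We can now apply the Lemma, with one level in each block and $\gamma_\alpha=\sigma_0\sigma_1\cdots\sigma_m$. Inside a cell, $\omega^{\cN(x)}$ is a fixed phase times one factor for each interior level. That factor is $\omega$ if $z+\sigma_ir_i\le x$, and $1$ otherwise. Its product with $\sigma_i$ has mean $(1-\omega)/2$ if $|x-z|<r_i$, and mean zero if $|x-z|>r_i$. Hence
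\begin{equation}
a_\alpha=2r_0\sin^{m+1}(\pi\tau)\ge\tfrac34\sin^{m+1}(\pi\tau).
\end{equation}
Equation (\ref{tilt}) gives $S_k\ge cN\sin^{2m+2}(\pi\tau)$, which is Eq.~(\ref{lower}) for a single harmonic. For a set $\mathcal K$, choose the harmonic uniformly from $\mathcal K$ before making the construction. Finally, two spectra with the same $\cG$ have staircases that differ by at most $m+1$. So $\mu_p^{1/p}$ increases by at most $2(m+1)$, and the new ensemble is rigid. This completes the proof of Result 2.

{\em Integrable systems.--} The reference is now the Poisson ensemble of $N$ independent uniform levels, for which $K_k=1$. Its staircase fluctuates on the scale $\sqrt N$, so we replace rigidity by the condition
\begin{equation}
\avg{|t_j|^p}^{1/p}\le B\sqrt{pN}\qquad\text{for all }j\ge1,\ p\ge2 .
\label{subg}
\end{equation}
The Poisson ensemble satisfies it, because each $t_j$ is a sum of bounded independent centered variables \cite{Vershynin}.

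{\bf Result 3.} {\em (a) Every ensemble that satisfies Eq.~(\ref{subg}) has}
\begin{equation}
\big|\sqrt{S_k}-\sqrt{K_k}\big|\le C\,\frac{k\log N}{\sqrt N}\qquad\text{\em for }k\log N\le\sqrt N .
\label{intup}
\end{equation}
{\em (b) For every $m\ge1$ and $C\sqrt N\le k\le N/2$ there is an ensemble that satisfies Eq.~(\ref{subg}) with an absolute constant $B$, agrees with the Poisson ensemble to order $2m+1$, and has $\avg{P_k^\delta}\ge cN$.}

For part (a), truncate the series (\ref{saw}) at $|j|\le N^4$. Since $|t_j|\le N$, Parseval's identity shows that this changes $Z_k$ by at most one. Expand the exponential in Eq.~(\ref{Z}). The first order term is $-t_k$, and the term of order $r$ is
\[
N\frac{(-\tau)^r}{r!}\sum_{j_1+\dots+j_r=k}\ \prod_{i=1}^r\frac{t_{j_i}}{j_i}.
\]
H\"older's inequality gives $\|\prod_it_{j_i}\|\le(B\sqrt{2rN})^r$. One of the indices has $|j_i|\ge k/r$, so $\sum\prod_i|j_i|^{-1}\le r^2\Lambda^{r-1}/k$, with $\Lambda=2+8\log N$. Setting $y=B\Lambda k/\sqrt N$, we obtain
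\begin{equation}
\|Z_k+t_k\|\le1+B\sqrt N\sum_{r\ge2}\frac{r^2(2r)^{r/2}}{r!}\,y^{r-1}.
\end{equation}
The series is an entire function of $y$ that vanishes at $y=0$, and $y$ is bounded in our range. Equation (\ref{intup}) follows.

For part (b), let $\ell=16(m+1)/\tau^2$. Starting at the origin, from which we also count the levels, lay down as many cells of length $(2m+1)\ell$ as fit. There are at least $cN/\ell$ of them when $k\ge C\sqrt N$. Cut each cell into $2m+1$ equal arcs. Block $0$ consists of the levels in the middle arc. For $1\le i\le m$, block $i$ consists of the levels in the two arcs $i$ steps away from the middle one.

A cell is active if all its block sizes $n_i$ lie in $[\ell/2,3\ell]$. By Chebyshev's inequality this has probability at least $15/16$. Let $\cG$ consist of all the block sizes and the levels outside the active cells. Given $\cG$, the levels of each block are independent and uniform on its arcs. The averages in the next two paragraphs are conditional on $\cG$.

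For $i\ge1$ put $X_i=\omega^{\nu_i}$, where $\nu_i$ is the number of levels in the left arc of block $i$. Put $X_0=\sum_{q=0}^{n_0}d_q\omega^q$, where the $d_q$ are the lengths of the pieces into which the levels cut the middle arc. That arc contributes $X_0X_1\cdots X_m$ to $W_\alpha$, up to a fixed phase. The contributions of the other arcs do not depend on the positions in block $0$. Let $Y_i=X_i-\avg{X_i}$ and $\eta_i=Y_i^*/|Y_i|$, with $\eta_i=0$ if $Y_i=0$. The choice $\gamma_\alpha=\prod_i\frac12(\eta_i-\avg{\eta_i})$ gives
\begin{equation}
a_\alpha=\prod_{i=0}^m\tfrac12\avg{|Y_i|}.
\end{equation}

For $i\ge1$ the variable $\nu_i$ is binomial, and $\avg{|Y_i|}\ge\frac12\|Y_i\|^2=\frac12[1-\cos^{2n_i}(\pi\tau)]\ge\frac14$. For $i=0$ write $d_q=\ell E_q/\sum_pE_p$, with independent unit exponential variables $E_q$. Their sum is independent of the $d_q$. Let $b_q$ be $\omega^q$ minus its mean over $0\le q\le n_0$. That mean has modulus at most $1/(\ell\tau)\le\frac12$, so $\sum|b_q|^2\ge\frac34(n_0+1)$. We find
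\[
\avg{|Y_0|}=\frac{\ell}{n_0+1}\Big\langle\Big|\sum_qb_q(E_q-1)\Big|\Big\rangle
\ge\frac{\ell}{3(n_0+1)}\Big(\sum_q|b_q|^2\Big)^{1/2}\ge c\sqrt\ell .
\]
The middle step is H\"older's inequality, since the fourth moment of the sum is at most nine times its squared variance.

Summing over the cells gives $\avg{\sum_\alpha a_\alpha}\ge cN/\sqrt\ell\ge ck$. The Lemma yields $S_k\ge ck^2/N$, that is, $\avg{P_k^\delta}\ge cN$.

It remains to check Eq.~(\ref{subg}). Each $\gamma_\alpha$ involves at least two blocks, so the weight (\ref{weight}) does not change $\avg{t_j|\cG}$. By Jensen's inequality this conditional mean satisfies Eq.~(\ref{subg}). Given $\cG$ and $\phi$, the rest of $t_j$ is a sum of independent centered contributions, one from each active cell. For a cell with $n_\alpha$ levels, the $L^p$ norm of its contribution is at most an absolute constant times $\sqrt{pn_\alpha}$. This holds before the weighting, and the weight of one cell is at most $2$. The bound for sums of independent sub-Gaussian variables \cite{Vershynin} now gives Eq.~(\ref{subg}).

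{\em $1/f$ and $1/f^2$ noises.--} Consider any ensemble with $\mu_4\le B\log^2N$ and a linear form factor, $K_k=(2\tau/\beta)[1+o(1)]$, at the harmonics of interest. No relation to RMT is assumed. Taking $M=k$ in Eq.~(\ref{main}) gives
\begin{equation}
\avg{P_k^\delta}=\frac{N}{2\beta\pi^2k}\,[1+o(1)],\qquad k=o\big((N/\log N)^{2/3}\big).
\label{onef}
\end{equation}
In the same way, $K_k=1+o(1)$ and Eq.~(\ref{subg}) give
\begin{equation}
\avg{P_k^\delta}=\frac{N^2}{4\pi^2k^2}\,[1+o(1)],\qquad k=o\big(\sqrt N/\log N\big).
\end{equation}
These are the two laws of Ref.~\cite{Faleiro}. Table~\ref{tab} compares their ranges with the counterexamples.

\begin{table}[h]
\caption{Harmonics at which the noise law is forced, and at which it can fail by an unbounded factor. The chaotic rows refer to rigid ensembles, and the last row to ensembles that satisfy Eq.~(\ref{subg}).}
\label{tab}
\begin{tabular}{l|c|c|c}\hline\hline
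Correlations known & Law & Forced for & Can fail for\\ \hline
C$\beta$E form factor & $1/f$ & $k\ll(N/\log N)^{2/3}$ & $k\gg N^{2/3}$\\
C$\beta$E, to order $2m$ or $2m+1$ & $1/f$ & $k^{2m+1}\ll N^{2m}/\log^{m+1}N$ & $k^{2m+1}\gg N^{2m}$\\
Poisson, to any fixed order $\ge2$ & $1/f^2$ & $k\ll\sqrt N/\log N$ & $k\gg\sqrt N$\\ \hline\hline
\end{tabular}
\end{table}

Failures in the chaotic case are sparse. By Eq.~(\ref{main}), the number of harmonics in $[M/2,M]$ at which Eq.~(\ref{ffa}) has a relative error above a fixed tolerance is $O(M^3N^{-2}\log^2N)$. This is a vanishing fraction of them for $M=o(N/\log N)$, which helps to explain the numerical success of the formula. Result 2(b) shows that $cM^3N^{-2}$ failures can occur. With correlations up to order $2m$, the maximal number is likewise $M^{2m+1}N^{-2m}$, up to logarithms. At a fixed frequency $\tau$, the counterexamples have a power spectrum that grows like $N$. No finite number of correlation functions can therefore even bound it there.

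Equation (\ref{onef}) applies to spectra whose full statistics are not known. As an example, take the polynomials over a fixed field with $Q\ge3$ elements, and an irreducible modulus of degree $N+1$. Each odd Dirichlet character $\chi$ has an $L$-function with $N$ zeros on a circle, by Weil's theorem \cite{Rosen,AMPT}. We take their scaled angles as levels and average over $\chi$. The explicit formula reads $t_j=-Q^{-j/2}\sum_{\deg f=j}\Lambda(f)\chi(f)$, where $f$ is monic and $\Lambda$ is now the von Mangoldt function. For monic $f,f'$ of degree at most $N$, the average of $\chi(f)\chi(f')^*$ is $\mathbf 1_{f=f'}$. Hence
\[
NK_k=Q^{-k}\sum_{\deg f=k}\Lambda(f)^2=k\,[1+O(Q^{-k/2})].
\]

To bound $\mu_4$ we follow the method of Ref.~\cite{FR}. The sawtooth lies between two trigonometric polynomials of degree $\lfloor N/2\rfloor$, with means $O(1/N)$ and Fourier coefficients $O(1/|j|)$ \cite{Montgomery}. So $\tn(x)$ lies between two expressions of the form $O(1)+{\rm Re}\,A$, with $A=\sum_fa(f)\chi(f)$. Here $f$ runs over the prime powers $P^r$ of degree at most $N/2$, and $|a(P^r)|\le CQ^{-r\deg P/2}/r$. Orthogonality gives
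\[
\avg{|A|^4}=\sum_F\Big|\sum_{ff'=F}a(f)a(f')\Big|^2\le2\Big(\sum_f|a(f)|^2\Big)^2+C\sum_P\sum_{r\ge2}r^2Q^{-r\deg P}\le C\log^2N .
\]
These zeros therefore have $1/f$ noise with $\beta=2$, unconditionally, whenever $k\to\infty$ and $k=o((N/\log N)^{2/3})$.

In summary, the form factor formula for the power spectrum holds under a moment bound alone, up to the harmonic $N^{2/3}$ for chaotic statistics and $N^{1/2}$ for Poisson statistics. Each further pair of correlation functions raises the first exponent, through the values $2m/(2m+1)$, and leaves the second unchanged. The exponents are optimal, although we have not determined the optimal powers of $\log N$. The counterexamples are constructed ensembles, and we do not claim that natural Hamiltonians realize them. They show that any derivation of the noise laws at every harmonic beyond these thresholds must use more than the stated correlation functions and moment bounds.

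\end{document}
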